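\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\toinp}{\xrightarrow{\ \P\ }}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[The noise threshold for root finding]{The noise threshold for finding the root of a random recursive tree}
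\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding the root of a random recursive tree on $n$ vertices, when the tree is observed without its labels and in union with an independent Erd\H os--R\'enyi graph $G(n,p)$. Devroye, Lugosi and Maitra~\cite{DLM} constructed confidence sets of bounded size for $np=o(\log n)$ and asked where root finding becomes impossible. We show that this happens at $np=\frac12(\log n)^2$. If $np\le c(\log n)^2$ with $c<1/2$, then a polynomial-time algorithm does asymptotically as well as the best estimator that is given the tree without noise. In particular, $\exp(O(\sqrt{\log(1/\eps)}))$ vertices suffice for error probability $\eps$. If $np\ge c(\log n)^2$ with $c>1/2$, then order $n$ vertices are needed to capture the root with probability bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

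The random recursive tree, or uniform attachment tree, grows from a root with label $1$ by attaching each of the vertices $2,\ldots,n$ to a uniformly chosen predecessor. In the \emph{root-finding problem} the labels are hidden, and one looks for a small set of vertices that is likely to contain the root. Here we consider the \emph{noisy} version of the problem, in which every pair of vertices is also joined independently with probability $p$, and the observer is not told which edges belong to the tree. Our interest is in the largest amount of noise under which the root can still be found.

The case $p=0$ is well understood. Bubeck, Devroye and Lugosi~\cite{BDL} proved that for every $\eps>0$ there is a confidence set with error probability at most $\eps$ whose size does not depend on $n$, and that its size must be at least $\exp(\Omega(\sqrt{\log(1/\eps)}))$. Crane and Xu~\cite{CX21} showed that it is optimal to rank the vertices by the rumour centrality of Shah and Zaman~\cite{SZ}. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu~\cite{ABFKLT} proved that this ranking attains the size $\exp(O(\sqrt{\log(1/\eps)}))$.

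The noisy model is due to Crane and Xu~\cite{CX24}. They obtained confidence sets of polynomial size for $np<\log n$, and conjectured that bounded size is enough for $np=o(\log n)$. Devroye, Lugosi and Maitra~\cite{DLM} recently proved this conjecture, with sets of size $O(\eps^{-1}\log(1/\eps))$, by passing to the subgraph spanned by the vertices of high degree. Bhamidi and Sakanaveeti~\cite{BS} developed an approach through percolation for constant $np$. Two questions are left open in~\cite{DLM}: the exact location of the transition from the possible to the impossible regime, and whether the size $\exp(O(\sqrt{\log(1/\eps)}))$ can be reached in the presence of noise. We are not aware of earlier results on bounded confidence sets beyond $np=o(\log n)$.

Our starting point is the work of Lodewijks~\cite{Lod} on the labels of high-degree vertices in weighted recursive graphs, which extends a result of Banerjee and Bhamidi~\cite{BB} for the random recursive tree. Its main idea is to sort the vertices by the exponent $\beta$ of their label $n^\beta$. The degree of such a vertex is nearly Poisson, with a mean proportional to $(1-\beta)\log n$, and a Chernoff bound summed over the labels shows which exponents are compatible with a given degree. We use this relation to \emph{estimate} the exponent. At the noise levels considered here the degree alone is too weak for this. We therefore apply the same argument to the children of a vertex in each range of exponents, and iterate it, so that estimates for the neighbours of a vertex give a better estimate for the vertex itself.

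In this paper we answer both questions of~\cite{DLM}. The transition takes place at
\[
p=\frac{(\log n)^2}{2n}.
\]
A constant factor below this value, the noise has asymptotically no effect on the optimal success probability, which is attained in polynomial time. A constant factor above it, no estimator of size $o(n)$ succeeds with probability bounded away from zero, whatever its running time.

\medskip
\textbf{Notation.} We write $L:=\log n$, and $[t]:=\{1,\ldots,\lfloor t\rfloor\}$ for real $t\ge1$. Graphs on $[n]$ are identified with their edge sets. For a graph $G$, we let $G[A]$ be the subgraph induced by $A$, $G_{uv}$ the indicator of the edge $uv$, and $e_G(v,A)$ the number of neighbours of $v$ in $A$. The length of an interval $\cI$ is $|\cI|$. Limits are taken as $n\to\infty$ unless stated otherwise, $\toinp$ stands for convergence in probability, and an event holds with high probability (whp) if its probability tends to one.

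\section{Definitions and main results}\label{sec:def}

\begin{definition}[Noisy recursive tree]\label{def:model}
Let $n\ge2$ and $p\in[0,1]$, and take the following independent objects.
\begin{enumerate}
\item[1)] The tree $T=T_n$ on $[n]$ with edges $\{u,\pa(u)\}$, $2\le u\le n$, where the parents $\pa(u)$ are independent and $\pa(u)$ is uniform on $[u-1]$.
\item[2)] The noise $N$, an Erd\H os--R\'enyi graph on $[n]$ with edge probability $p$.
\item[3)] A uniform permutation $\sigma$ of $[n]$.
\end{enumerate}
We set $G:=T\cup N$. The observation is the relabelled graph $\sigma(G)$.
\end{definition}

An \emph{estimator of size $K$} is a possibly randomised map $H$ from graphs on $[n]$ to sets of at most $K$ vertices. It may depend on $n$ and $p$. We define
\[
r_n(K,p):=\max_{H\text{ of size }K}\P\big(\sigma(1)\in H(\sigma(G))\big),\qquad K_n(\eps,p):=\min\{K: r_n(K,p)\ge1-\eps\}.
\]

\begin{remark}\label{rem:mono}
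The observer can raise $p$ by adding independent random edges. Hence $r_n(K,p)$ is non-increasing in $p$, and an algorithm for a given noise level gives one for every lower level.
\end{remark}

Our first result shows that the root is lost above the threshold.

\begin{theorem}[Above the threshold]\label{thm:above}
For every $c>1/2$ there is a constant $C$ such that, for all $n$, all $K$ and all $p\ge c(\log n)^2/n$,
\[
r_n(K,p)\le C\sqrt{K/n}.
\]
\end{theorem}

The second shows that below the threshold nothing is lost.

\begin{theorem}[Below the threshold]\label{thm:below}
Let $p=p_n$ satisfy $\limsup_{n\to\infty} np/(\log n)^2<1/2$. Then, for every fixed $K\in\N$,
\[
r_n(K,p)=r_n(K,0)-o(1).
\]
This success probability is attained by an estimator that runs in time polynomial in $n$.
\end{theorem}

Together with the noiseless result of~\cite{ABFKLT} (Theorem~\ref{thm:noiseless} below, applied with $\eps/2$), the two theorems give the size of optimal confidence sets.

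\begin{corollary}\label{cor:size}
There is an absolute constant $C$ such that the following holds for every $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\limsup np/(\log n)^2<1/2$, then $\limsup_{n\to\infty} K_n(\eps,p)\le C\exp(C\sqrt{\log(1/\eps)})$.
\item[(ii)] If $\liminf np/(\log n)^2>1/2$, then $\liminf_{n\to\infty} K_n(\eps,p)/n>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
By the lower bound of~\cite{BDL} for $p=0$, part (i) is optimal as $\eps\downarrow0$, up to the constant in the exponent.
\end{remark}

\textbf{Discussion, open problems and outline of the paper}\\
We make no claim about the critical case $np\sim\frac12(\log n)^2$, and the width of the critical window remains open. It would also be interesting to find the threshold for the weighted recursive graphs of~\cite{Lod}. The constants in our algorithm grow quickly as the threshold is approached, and we have not tried to make it practical.

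Several of our tools have precedents. The plan of first isolating a set of old vertices and then ranking them by a centrality measure is that of~\cite{DLM}. Message passing with polynomial update rules, analysed through a Gaussian recursion, was used by Deshpande and Montanari~\cite{DM} for hidden cliques. Hajek, Wu and Xu~\cite{HWX} combined message passing with a clean-up step on withheld vertices to recover a hidden community. We keep the noise independent between rounds by the colour coding of Alon, Yuster and Zwick~\cite{AYZ}. In the proof of Theorem~\ref{thm:above} we condition on part of the data and expand in an orthogonal basis of the remaining noise, which is related to the method of Schramm and Wein~\cite{SW} for low-degree estimators. Our bound applies to all estimators.

Section~\ref{sec:heur} explains where the constant $1/2$ comes from and collects known results. Theorem~\ref{thm:above} is proved in Section~\ref{sec:above}. In Section~\ref{sec:below} we deduce Theorem~\ref{thm:below} from an intermediate result on separating old from young vertices, which is proved in Section~\ref{sec:inter}. The Appendix contains the two exact computations that produce the constant.

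\section{Heuristic ideas and preliminary results}\label{sec:heur}

\subsection{Heuristic ideas}
Define the \emph{age} of a vertex $v$ by
\[
\tau(v):=1-\frac{\log v}{L}\in[0,1],
\]
and let $\Ch(v)$ be the set of its children in $T$. The rest of this subsection is not rigorous and is not used in the proofs.

The ages of the children of $v$ are close to a Poisson process of rate $L$ on $[0,\tau(v)]$. If $np=cL^2$, the centred degree of $v$ in $G$, divided by $L$, is thus roughly normal with mean $\tau(v)$ and variance $c$. This suggests the scale $L^2$, but shows no transition in $c$.

Now let $\Lambda_\tau$ be the likelihood ratio between the whole neighbourhood of a vertex of age $\tau$ and a neighbourhood of pure noise, both treated as trees. The neighbours of such a vertex consist of about $cL^2$ typical vertices and the Poisson process of its children. The exponential formula for Poisson processes then shows that $\mathcal K(s,t):=\E[\Lambda_s\Lambda_t]$, computed under pure noise, should satisfy
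\[
\log\mathcal K(s,t)=\frac1c\int_0^s\!\!\int_0^t\mathcal K(x,y)\,\dd y\,\dd x.
\]
This is Liouville's equation, and its solution is
\begin{equation}\label{eq:liouville}
\mathcal K(s,t)=\Big(1-\frac{st}{2c}\Big)^{-2}=\sum_{k\ge0}(k+1)\Big(\frac{st}{2c}\Big)^k.
\end{equation}
For $c>1/2$ the root has a square-integrable likelihood ratio, so it should resemble a positive proportion of all vertices. For $c<1/2$, ages above $\sqrt{2c}$ should be recognisable.

For $c>1/2$ the difficulty is that $T$ spans all vertices, so that $G$ is far from pure noise and an estimator need not be local. We therefore expand only in subtrees that contain the root, and leave the remainder of $T$ in the graph. The subtrees with $k$ edges contribute essentially the square root of the $k$th term of~\eqref{eq:liouville} at $s=t=1$. For $c<1/2$ we construct a statistic that is approximately normal with mean $\tau(v)^k$ and variance about $k(2c)^k/2$. For large $k$ this gives a test for old age with a small constant error, which we then amplify.

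\subsection{Preliminaries}
For a tree $t$ on $[n]$ and vertices $u,v$, let $t^v_u$ be the set consisting of $u$ and its descendants when $t$ is rooted at $v$. A \emph{history} of the rooted tree $(t,v)$ is an ordering of its vertices in which every vertex comes after its parent. Let $h_t(v)$ be the number of histories. Each history corresponds to exactly one value of $(T,\sigma)$ with $\sigma(T)=t$ and $\sigma(1)=v$. With the hook length formula for trees, this gives
\begin{equation}\label{eq:hook}
\P(\sigma(T)=t,\ \sigma(1)=v)=\frac{h_t(v)}{n!\,(n-1)!},\qquad h_t(v)=n!\prod_{u\in[n]}\frac1{|t^v_u|}.
\end{equation}
So the conditional law of $\sigma(1)$ given $\sigma(T)=t$ is proportional to $h_t$, the rumour centrality~\cite{SZ,CX21}.

\begin{theorem}[Noiseless root finding, {\cite[Theorem 1.1]{ABFKLT}}]\label{thm:noiseless}
There are constants $C^*,c^*>0$ such that $K_n(\eps,0)\le C^*\exp(c^*\sqrt{\log(1/\eps)})$ for all $n$ and all $\eps\in(0,1)$.
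\end{theorem}

We realise all $T_n$ as restrictions of one infinite tree, and write $T(v)=T_n(v)$ for the set consisting of $v$ and its descendants. The first two of the following facts are standard consequences of the convergence of P\'olya urns (see~\cite{BDL}). For the third, see Pittel~\cite{Pit}.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(i)] For fixed $v\ge2$, the ratio $|T_n(v)|/n$ converges almost surely to some $\zeta_v\in(0,1)$.
\item[(ii)] For fixed $m$, deleting the edges of $T_m$ splits $T_n$ into $m$ parts. Their sizes divided by $n$ converge almost surely to a uniform point of the simplex. The largest coordinate of this point tends to zero in probability as $m\to\infty$.
\item[(iii)] The height of $T_n$ divided by $\log n$ converges to $\e$ in probability.
\end{enumerate}
\end{lemma}

Finally, let $N'$ be an Erd\H os--R\'enyi graph with edge probability $p'\in(0,1)$. Put $\xi_e:=(\ind_{\{e\in N'\}}-p')/p'$ and $\xi_F:=\prod_{e\in F}\xi_e$ for an edge set $F$. The law of $N'\cup F$ has density $\prod_{e\in F}(1+\xi_e)$ with respect to that of $N'$. Consequently, for every function $\varphi$ on graphs,
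\begin{equation}\label{eq:xi}
\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\,\E\varphi(N'\cup F')=\E[\xi_F\,\varphi(N')].
\end{equation}
The variables $\xi_F$ are orthogonal, and $\E\xi_F^2\le(p')^{-|F|}$.

\section{Impossibility of root finding above the threshold}\label{sec:above}

We split the noise into two independent graphs $N_1$ and $N_2$. The larger graph $N_1$ is used for an orthogonal expansion. In each term of the expansion, the tree edges at a set $I$ of vertices are removed. The smaller graph $N_2$ serves to hide this set, as the next lemma shows.

Let $N_2$ be an Erd\H os--R\'enyi graph with edge probability $p_2$, independent of $(T,\sigma)$. For a deterministic set $I\subseteq[n]$ with $1\in I$, define
\begin{equation}\label{eq:XB}
X:=\sigma(I),\qquad B:=N_2\cup\sigma(T[I^c]),\qquad \mu_I(x):=\P(X=x\mid B),
\end{equation}
and write $\|\mu_I\|:=(\sum_x\mu_I(x)^2)^{1/2}$.

\begin{lemma}[Hiding the removed vertices]\label{lem:hide}
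Fix $c_2,\delta>0$ and let $p_2=c_2L^2/n$. There is $\gamma>0$ such that, for all large $n$ and all $I\ni1$ with $s:=|I|\le\gamma n$,
\[
\E\|\mu_I\|\le(1+\delta)^s\sqrt{s!/n^s}.
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1/10)$ with $(1-6\gamma)^{-1/2}<1+\delta$, and put $m:=\lceil4\gamma n\rceil$. Let $X'$ be an independent uniform $s$-subset of $\{m+1,\ldots,n\}$, let $\iota:I^c\to[n]\setminus X'$ be the increasing bijection, and set $B':=N_2\cup\iota(T[I^c])$. Applying an independent uniform permutation to $(X',B')$ gives a pair with the law of $(X,B)$. The quantity
\[
\E\|\mu_I\|=\sum_b\Big(\sum_x\P(X=x,B=b)^2\Big)^{1/2}
\]
is a norm of the joint law, and this norm is invariant under permutations of $[n]$. By the triangle inequality it is at most the same norm for $(X',B')$. Let $P_x$ be the law of $B'$ given $X'=x$. For any probability measure $R$ of full support, the Cauchy--Schwarz inequality gives
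\begin{equation}\label{eq:chi}
\E\|\mu_I\|\le\binom{n-m}{s}^{-1/2}\max_x\Big(\sum_b\frac{P_x(b)^2}{R(b)}\Big)^{1/2}.
\end{equation}

Call the set of edges between $j$ and $[j-1]$ the \emph{$j$th row}. Under $P_x$ the rows are independent. If $j\in x$, the row is pure noise. If $j=\iota(u)$, it consists of noise and at most one forced edge, which leads to each $i\in[j-1]\setminus x$ with probability $1/(u-1)$. Note that $|u-j|\le s$.

For $j\le m$ the law of the row does not depend on $x$. For $j>m$, with $\xi_{ij}$ defined from $N_2$, its density with respect to pure noise is
\[
\psi^x_j=1+\sum_{i<j}\alpha_{ij}\xi_{ij},\qquad \alpha_{ij}:=\begin{cases}1/(\iota^{-1}(j)-1)&\text{if }i,j\notin x,\\0&\text{otherwise.}\end{cases}
\]
Since $j>4s$, we have $\alpha_{ij}\le2/j$. We let $R$ have independent rows, with the common law for $j\le m$, and for $j>m$ with density
\[
\psi_j:=1+\frac1j\sum_{i<j}\xi_{ij}=\frac{1+d_j/p_2}{j}\ge\frac1n,
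\]
where $d_j$ is the number of edges in the row. Then, with expectations under pure noise,
\begin{equation}\label{eq:rows}
\sum_b\frac{P_x(b)^2}{R(b)}=\prod_{j>m}\Big(1+\E\frac{(\psi_j^x-\psi_j)^2}{\psi_j}\Big).
\end{equation}
We have $0\le\psi^x_j\le1+2\psi_j$, and $\P(\psi_j<1/2)\le\e^{-mp_2/8}$ by a Chernoff bound. Splitting according to whether $\psi_j<1/2$ gives
\[
\E\frac{(\psi_j^x-\psi_j)^2}{\psi_j}\le4n\e^{-mp_2/8}+\frac2{p_2}\sum_{i<j}\Big(\alpha_{ij}-\frac1j\Big)^2.
\]
The first term is at most $n^{-2}$ for large $n$, because $mp_2\ge4\gamma c_2L^2$. The sum over $i$ is at most $1/m$ if $j\in x$. If $j\notin x$, it is at most
\[
\frac s{j^2}+j\Big(\frac{s+1}{j^2/2}\Big)^2\le\frac s{j^2}+\frac{16s^2}{j^3}\le\frac{5s}{j^2}.
\]
Hence~\eqref{eq:rows} is at most $\exp(12s/(mp_2)+1/n)=(1+o(1))^s$, uniformly in $I$ and $x$. We insert this in~\eqref{eq:chi} and use $\binom{n-m}s\ge((1-6\gamma)n)^s/s!$ to conclude.
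\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
By adjusting $C$, we may assume that $n$ is large. Choose $\delta\in(0,1)$ with
\[
\rho:=\frac{1+\delta}{\sqrt{2c(1-\delta)}}<1,
\]
and set $p_1:=(1-\delta)cL^2/n$ and $p_2:=\delta cL^2/n$. By Remark~\ref{rem:mono} we may take $N=N_1\cup N_2$, where $N_1,N_2$ are independent with edge probabilities $p_1,p_2$. It suffices to consider a deterministic estimator $H$ of size $K$. Put $f(g,v):=\ind_{\{v\in H(g)\}}$, so that $\sum_vf(g,v)^2\le K$ for every graph $g$.

\smallskip
\emph{Step 1: expansion around the root.} For an edge set $F$, let
\[
D_Ff(g,v):=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}f(g\cup F',v).
\]
By M\"obius inversion, $f(g\cup t,v)=\sum_{F\subseteq t}D_Ff(g,v)$ for every edge set $t$. We apply this with $t=\sigma(T)$, and group the subsets $F$ of $T$ by the vertex set $I$ of the component of $1$ in $([n],F)$. A set $I\ni1$ occurs exactly on the event
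\[
A_I:=\{\pa(i)\in I\text{ for all }i\in I\setminus\{1\}\},
\]
and the corresponding sets $F$ are the unions of $T[I]$ with an arbitrary subset of $T[I^c]$. Since $D_{F\cup F''}=D_FD_{F''}$ for disjoint $F,F''$, the sum over the subsets of $T[I^c]$ can be evaluated by a second inversion. We obtain
\begin{equation}\label{eq:expansion}
f(N\cup\sigma(T),\sigma(1))=\sum_{I\ni1}\ind_{A_I}\,D_{\sigma(T[I])}f\big(N\cup\sigma(T[I^c]),\sigma(1)\big).
\end{equation}
The expectation of the left-hand side is the success probability of $H$, because $\sigma(N)$ has the law of $N$ and is independent of $(T,\sigma)$.

If $I=\{1<i_1<\cdots<i_k\}$, then $\P(A_I)=\prod_{j=1}^kj/(i_j-1)$. Therefore
\begin{equation}\label{eq:count}
\sum_{I\ni1,\,|I|=k+1}\P(A_I)\le\Big(\sum_{i=1}^{n-1}\frac1i\Big)^k\le(L+1)^k.
\end{equation}

\smallskip
\emph{Step 2: a single term.} Fix $I\ni1$ with $|I|=k+1$, and let $X,B,\mu_I$ be as in~\eqref{eq:XB}. The event $A_I$ and the graph $T[I]$ depend only on the parents of vertices in $I$, whereas $T[I^c]$ depends only on the other parents. So $A_I$ is independent of $(X,B,N_1)$. Given $A_I$, the graph $T[I]$ is a random recursive tree on the ordered set $I$. Given $\sigma|_{I^c}$, the map $\sigma|_I$ is a uniform bijection onto $X$. Hence, given $A_I$ and $(X,B,N_1)$, the rooted tree $(\sigma(T[I]),\sigma(1))$ has the law $\nu_X$ of a uniformly relabelled random recursive tree on $X$.

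Define $\xi_F$ from $N_1$. By~\eqref{eq:xi}, the expectation of the term indexed by $I$ in~\eqref{eq:expansion} equals
\[
\P(A_I)\,\E\Big[\sum_vf(N_1\cup B,v)\Psi_v\Big],\qquad\Psi_v:=\sum_{x\ni v}\mu_I(x)\sum_F\nu_x(F,v)\,\xi_F,
\]
where $F$ runs over the trees with vertex set $x$. The pair $(F,v)$ determines $x$, and $N_1$ is independent of $B$. Orthogonality and Lemma~\ref{lem:collision} in the Appendix thus give
\[
\E\Big[\sum_v\Psi_v^2\,\Big|\,B\Big]\le p_1^{-k}\sum_x\mu_I(x)^2\sum_{F,v}\nu_x(F,v)^2=\frac{\|\mu_I\|^2}{(2p_1)^kk!}.
\]
By the Cauchy--Schwarz inequality, the expectation of the term indexed by $I$ is at most
\begin{equation}\label{eq:term}
\P(A_I)\,\sqrt{\frac{K}{(2p_1)^kk!}}\ \E\|\mu_I\|.
\end{equation}

\smallskip
\emph{Step 3: summation.} Let $\gamma$ be given by Lemma~\ref{lem:hide}. By that lemma and~\eqref{eq:count}, the sum of~\eqref{eq:term} over the sets with $|I|\le\gamma n$ is at most
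\[
(1+\delta)\sqrt{\frac Kn}\,\sum_{k\ge0}\sqrt{k+1}\,\Big(\frac{(1+\delta)(L+1)}{\sqrt{2np_1}}\Big)^k.
\]
The ratio in brackets tends to $\rho<1$, so this is $O(\sqrt{K/n})$.

For the at most $2^n$ sets with $|I|>\gamma n$ we use $\P(A_I)\le1$ and $\|\mu_I\|\le1$. Here $p_1k$ is at least a constant multiple of $L^2$, so $(2p_1)^kk!\ge(2p_1k/\e)^k\ge L^{\gamma n}$ for large $n$. These sets contribute at most $\sqrt K\,2^nL^{-\gamma n/2}\le\sqrt{K/n}$, which completes the proof.
\end{proof}

\section{Optimal root finding below the threshold}\label{sec:below}

By Remark~\ref{rem:mono}, we may and do assume in Sections~\ref{sec:below} and~\ref{sec:inter} that
\[
p=cL^2/n\qquad\text{for a fixed }c\in(0,1/2).
\]
Our procedures use only the graph and independent random choices, such as colours of the vertices. They do not use the names of the vertices. We can therefore analyse them on $G$ instead of $\sigma(G)$.

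\subsection{An intermediate result}
The following proposition finds all very old vertices without accepting any young one.

\begin{proposition}[Separating old from young vertices]\label{prop:sieve}
Fix $\theta\in(2c,1)$ and $b\in(0,1)$. Let $D$ contain each vertex independently with probability $\theta$, independently of $(T,N)$. There are a constant $a\in(0,b)$ and a polynomial-time procedure, using independent random colours on $D$, that returns a set $S\subseteq[n]\setminus D$ with
\[
[n^a]\setminus D\subseteq S\subseteq[n^b]\qquad\text{whp}.
\]
Whether a vertex $v\notin D$ belongs to $S$ is determined by the colours and $G[D\cup\{v\}]$.
\end{proposition}

The proposition reveals the oldest part of $T$, but the subtree sizes within $S$ need not be proportional to those in $T$. We estimate the latter with a set of marked vertices whose parents were not examined when the marks were chosen.

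\subsection{Construction of the estimator}
Fix an integer $q$ with $1-2/q>2c$, and place each vertex independently and uniformly in one of $q$ blocks $B_1,\ldots,B_q$.

\begin{enumerate}
\item[1)] For each $i\in[q]$, apply Proposition~\ref{prop:sieve} with $D=[n]\setminus B_i$ and $b=1/3$. Let $S$ be the union of the outputs. For some constant $a>0$, whp $[n^a]\subseteq S\subseteq[n^{1/3}]$.
\item[2)] Apply the proposition with $D=[n]\setminus(B_1\cup B_2)$ and $b=a$. Let $M$ be the intersection of the output with $B_2$. For some constant $a'>0$, whp $B_2\cap[n^{a'}]\subseteq M\subseteq[n^a]$. The set $M$ is determined by the blocks, the colours and $G[[n]\setminus B_1]$.
\item[3)] Let $\Gamma$ be the component of $G[S]$ that contains $M$. Pick a uniform vertex $o$ of $\Gamma$. Let $M'$ be the set of $u\in M\setminus\{o\}$ whose neighbour on the path to $o$ lies in $B_1$.
\item[4)] Give each $u\in\Gamma$ the weight $\omega(u):=\ind_{\{u\in M'\}}+1/n$, and extend $\omega$ additively to sets. Return the $K$ vertices $v\in\Gamma$ with the largest values of
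\[
\hat h(v):=\prod_{u\in\Gamma}\frac1{\omega(\Gamma^v_u)},
\]
breaking ties at random.
\end{enumerate}

Since $n^{2/3}p\to0$, whp $N$ has no edge inside $[n^{1/3}]$. So whp $G[S]=T[S]$, and $\Gamma$ is a well-defined subtree of $T$ that contains $[n^a]$. We work on this event. If steps 3) and 4) are not well defined, the estimator returns the empty set.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:below} subject to Proposition~\ref{prop:sieve}]
Let
\[
x_v:=\frac{|T(v)|}n,\qquad\hat x_v:=\frac{\omega(T(v)\cap\Gamma)}{\omega(\Gamma)}.
\]

\emph{Step 1: $\hat x_v\toinp\zeta_v$ for every fixed $v\ge2$.} Put $M^*:=\{u\in M\setminus\{1\}:\pa(u)\in B_1\}$. The sets $M'$ and $M^*$ differ only on the path from $1$ to $o$, hence whp in $O(L)$ vertices by Lemma~\ref{lem:classical}(iii).

Whp $M^*$ contains every $u\in[n^{a'}]\setminus\{1\}$ with $u\in B_2$ and $\pa(u)\in B_1$. Given $T$, each $u$ has this property with probability $q^{-2}$, and these events are independent for vertex-disjoint edges $\{u,\pa(u)\}$. The maximum degree of $T$ is whp $O(L)$, see Lemma~\ref{lem:thin}(i) below. So Chebyshev's inequality gives $|M^*|\ge n^{a'}/(2q^2)$ whp. It is therefore enough to prove that
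\begin{equation}\label{eq:marks}
\frac{|M^*\cap T(v)|}{|M^*|}\toinp\zeta_v.
\end{equation}

Let $\cG$ be generated by the blocks, the colours, $N$, and the variables $\pa(u)\ind_{\{\pa(u)\notin B_1\}}$ for $2\le u\le n$. Then $M^*$ is $\cG$-measurable. Given $\cG$, the parents of the vertices $u$ with $\pa(u)\in B_1$ are independent and uniform on $B_1\cap[u-1]$. Hence, for $u\in M^*$ with $u>v$,
\[
\P(u\in T(v)\mid\cG,T_{u-1})=y_{u-1},\qquad\text{where}\quad y_i:=\frac{|T_i(v)\cap B_1|}{|[i]\cap B_1|}.
\]
It follows that $\sum_{u\in M^*,u>v}(\ind_{\{u\in T(v)\}}-y_{u-1})$ is a sum of martingale differences, whose second moment given $\cG$ is at most $|M^*|$. We may assign the blocks to all of $\N$ at once. As they are independent of the tree, the strong law of large numbers and Lemma~\ref{lem:classical}(i) give $y_i\to\zeta_v$ almost surely. Together with $|M^*|\toinp\infty$, this proves~\eqref{eq:marks}.

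\smallskip
\emph{Step 2: comparison of the centralities.} Fix $m$ and consider the $m$ parts in Lemma~\ref{lem:classical}(ii). The part of $v\in[m]$ is obtained from $T(v)$ by removing the sets $T(u)$ with $u\in\Ch(v)\cap[m]$. By Step 1, its relative weight has the same limit as its relative size. Each $T(u)$ with $u>m$ lies within one part. Thus, for every $\eps>0$,
\begin{equation}\label{eq:tail}
\lim_{m\to\infty}\limsup_{n\to\infty}\P\Big(\max_{u>m}\max\{x_u,\hat x_u\}>\eps\Big)=0.
\end{equation}

Set $\hat h:=0$ outside $\Gamma$, and note that $\hat x_u=0$ for $u\notin\Gamma$. Moving the root across an edge changes only the factors of its two endpoints in $h_T$ and $\hat h$. This gives
\[
\varrho(v):=\frac{h_T(v)}{h_T(1)}=\prod_u\frac{x_u}{1-x_u},\qquad\hat\varrho(v):=\frac{\hat h(v)}{\hat h(1)}=\prod_u\frac{\hat x_u}{1-\hat x_u},
\]
where the products run over the vertices $u\ne1$ on the path from $1$ to $v$. For fixed $v$, both converge in probability to the same finite limit.

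If $x_u,\hat x_u\le1/2$ for all $u>m$, then both $\varrho$ and $\hat\varrho$ attain their maximum on $[m]$. By~\eqref{eq:tail}, these maxima are therefore tight. Moreover, $\varrho(v)\le\frac{x_v}{1-x_v}\max_u\varrho(u)$ for $v\ge2$, and similarly for $\hat\varrho$. A second use of~\eqref{eq:tail} now shows that
\[
\Delta_n:=\max_{v\in[n]}|\hat\varrho(v)-\varrho(v)|\toinp0.
\]

\smallskip
\emph{Step 3: the success probability.} Let $\pi(v):=h_T(v)/\sum_uh_T(u)$, and let $\hat H$ be the output, written in the true labels. The graph $\sigma(N)$ and the random choices of the estimator are independent of $(T,\sigma)$. So the output on $\sigma(G)$ is conditionally independent of $\sigma(1)$ given $\sigma(T)$. By~\eqref{eq:hook}, its success probability is $\E\sum_{v\in\hat H}\pi(v)$, whereas
\[
r_n(K,0)=\E\max_{|H|\le K}\sum_{v\in H}\pi(v).
\]
The set $\hat H$ maximises $\sum_{v\in H}\hat\varrho(v)$ over $|H|\le K$, and $\pi=\pi(1)\varrho$ with $\pi(1)\le1$. Hence the two random sums differ whp by at most $2K\Delta_n$. Both lie in $[0,1]$, so their expectations differ by $o(1)$. The inequality $r_n(K,p)\le r_n(K,0)$ of Remark~\ref{rem:mono} completes the proof.
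\end{proof}

\section{Proof of the intermediate result}\label{sec:inter}

We first control the children of a vertex according to their age. We then construct a test for old age with a small constant error, and finally amplify it.

\subsection{Children sorted by age}
The estimates below fail at some vertices. To iterate them, we need that no vertex has many exceptional children. For $\ell\in\N$, call $E\subseteq[n]$ \emph{$\ell$-thin} if
\[
|E|\le\ell n\e^{-\sqrt L}\qquad\text{and}\qquad|\Ch(v)\cap E|\le\ell\sqrt L\quad\text{for all }v\in[n].
\]
We say that a property holds for \emph{most} $v$ if, for some constant $\ell$, the set of vertices at which it fails is whp $\ell$-thin. If each of finitely many properties holds for most $v$, then so does their conjunction.

Part (ii) of the next lemma is a version, for several vertices at once, of the Chernoff and union bound over labels in~\cite[Sections 3 and 4]{Lod}.

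\begin{lemma}\label{lem:thin}
For all $n$ larger than an absolute constant, each of the following statements holds with probability at least $1-\e^{-\sqrt L}$.
\begin{enumerate}
\item[(i)] No vertex has more than $4L$ children.
\item[(ii)] Given an interval $\cI\subseteq[0,1]$ and a set $W$, independent of $T$, that contains each vertex independently with probability $w$, the set of $v$ with
\[
\Big|\#\{u\in\Ch(v)\cap W:\tau(u)\in\cI\}-wL\,\big|\cI\cap[0,\tau(v)]\big|\Big|>L^{0.9}
\]
is $1$-thin.
\item[(iii)] Given a $\sigma$-field $\cF$ for which $T$ is measurable, and $[0,1]$-valued variables $(Y_u)_{u\in[n]}$ that are conditionally independent given $\cF$, the set of $v$ with
\[
\Big|\sum_{u\in\Ch(v)}\big(Y_u-\E[Y_u\mid\cF]\big)\Big|>L^{0.9}
\]
is $1$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number of children of a vertex is a sum of independent indicators with mean at most $L+1$. It exceeds $4L$ with probability at most $\exp((\e-1)(L+1)-4L)=o(n^{-2})$. So (i) fails with probability $o(1/n)$.

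(ii) Call $v$ bad if it belongs to the set in question. Fix distinct vertices $v_1,\ldots,v_d$ with $d\le\sqrt L$. Let $C_i$ be the count in (ii) for $v_i$, restricted to children outside $\{v_1,\ldots,v_d\}$. The vector $(C_i)_{i\le d}$ is independent of the parents of $v_1,\ldots,v_d$. Comparing the harmonic sum with an integral gives
\[
\E C_i=wL\,\big|\cI\cap[0,\tau(v_i)]\big|+O(d)\le2L.
\]
If all $v_i$ are bad, there are thus signs $\epsilon_i\in\{-1,1\}$ with $\epsilon_i(C_i-\E C_i)\ge L^{0.9}/2$ for all $i$. Each vertex contributes to at most one $C_i$, and different vertices contribute independently. So, for $t\in(0,1]$,
\[
\E\exp\Big(t\sum_i\epsilon_i(C_i-\E C_i)\Big)\le\exp\Big(\sum_i(\e^{t\epsilon_i}-1-t\epsilon_i)\E C_i\Big)\le\e^{2dLt^2}.
\]
With $t=L^{-0.1}/8$, the probability that such signs exist is at most $2^d\e^{-dL^{0.8}/32}\le\e^{-dL^{0.7}}$.

The case $d=1$ and Markov's inequality show that there are more than $n\e^{-\sqrt L}$ bad vertices with probability at most $\exp(\sqrt L-L^{0.7})$. For $d=\lfloor\sqrt L\rfloor$, the probability that some vertex has $d$ bad children is at most
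\[
n\sum_{2\le v_1<\cdots<v_d\le n}\e^{-dL^{0.7}}\prod_{i=1}^d\frac1{v_i-1}\le n\big(2L\e^{-L^{0.7}}\big)^d\le\frac1n.
\]

(iii) Condition on $\cF$ and suppose that the event in (i) holds. By Hoeffding's inequality, each $v$ lies in the set with probability at most $2\e^{-L^{0.8}/2}\le\e^{-L^{0.7}}$. These events are independent, because different vertices have disjoint sets of children. The size of the set is bounded as in (ii). Some vertex has $d=\lfloor\sqrt L\rfloor$ children in the set with probability at most $n(4L\e^{-L^{0.7}})^d\le1/n$.
\end{proof}

\subsection{A test with small constant error}
Let $k\in\N$, let $g:\R^k\to\R^k$ be continuous with at most polynomial growth, and let $\kappa_1,\ldots,\kappa_k>0$. We define functions $m_r:[0,1]\to\R^k$ and centred Gaussian vectors $Z_r$ by $m_0:=0$, $Z_0:=0$ and, for $r\in[k]$,
\begin{equation}\label{eq:recursion}
m_r(\tau):=\int_0^\tau\E g\big(m_{r-1}(t)+Z_{r-1}\big)\,\dd t,\qquad\operatorname{Cov}(Z_r):=\kappa_r\,\E\big[g(Z_{r-1})g(Z_{r-1})^{\top}\big].
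\end{equation}
We now construct statistics of $G$ that follow this recursion.

Let $g$ be bounded and Lipschitz. Fix $\theta_0\in(0,1)$ and an integer $J\ge k+2$. Each vertex independently receives the colour $i\in[J]$ with probability $\theta_0/J$, and none of these colours with probability $1-\theta_0$. Let $V_i$ be the set of vertices of colour $i$. For $A\subseteq[J]$, put $V_A:=\bigcup_{i\in A}V_i$ and $\theta_A:=\theta_0|A|/J$. We say that $A$ has \emph{level} $r\in\{0,\ldots,k\}$ if $|A|=J-1-k+r$.

For $v\notin V_A$, set $X^A(v):=0\in\R^k$ if $A$ has level $0$, and
\begin{equation}\label{eq:stat}
X^A(v):=\frac1{\theta_AL}\sum_{i\in A}\sum_{u\in V_i}(G_{uv}-p)\,g\big(X^{A\setminus\{i\}}(u)\big)
\end{equation}
if $A$ has level $r\ge1$. By induction, $X^A(v)$ depends only on the colours and $G[V_A\cup\{v\}]$. In~\eqref{eq:recursion} we take $\kappa_r:=c/\theta_A$, where $A$ is any set of level $r$.

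\begin{lemma}\label{lem:state}
Let $A$ have level $r$, let $i\in[J]\setminus A$, and let $\varphi:\R^k\to\R$ be bounded and Lipschitz. Put $\bar\varphi_r(t):=\E\varphi(m_r(t)+Z_r)$. Then
\begin{equation}\label{eq:bulk}
\frac1n\sum_{u\in V_i}\varphi(X^A(u))\toinp\frac{\theta_0}J\,\bar\varphi_r(0).
\end{equation}
Moreover, for every $\eps>0$ and most $v$,
\begin{equation}\label{eq:children}
\Big|\frac1L\sum_{u\in\Ch(v)\cap V_i}\varphi(X^A(u))-\frac{\theta_0}J\int_0^{\tau(v)}\bar\varphi_r(t)\,\dd t\Big|\le\eps.
\end{equation}
\end{lemma}

\begin{proof}
We work on the event of Lemma~\ref{lem:thin}(i). Let $\cF_A$ be generated by $T$, the colours and $N[V_A]$. Given $\cF_A$, the vectors $X^A(v)$, $v\notin V_A$, depend on disjoint sets of unexposed noise edges, and so they are conditionally independent. We prove the lemma by induction on $r$, together with the following claim: for every bounded Lipschitz $\varphi$, every $\eps>0$ and most $v\notin V_A$,
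\begin{equation}\label{eq:claim}
\big|\E[\varphi(X^A(v))\mid\cF_A]-\bar\varphi_r(\tau(v))\big|\le\eps.
\end{equation}
The claim is trivial at level $0$.

\smallskip
\emph{The claim at level $r$ implies the lemma at level $r$.} By conditional independence and Chebyshev's inequality, we may replace the terms in~\eqref{eq:bulk} by their conditional expectations. The function $\bar\varphi_r$ is continuous. All but $o(n)$ vertices $u\in V_i$ satisfy both~\eqref{eq:claim} and $\tau(u)\le L^{-1/2}$. As $|V_i|/n\toinp\theta_0/J$ and $\eps$ is arbitrary, we obtain~\eqref{eq:bulk}.

For~\eqref{eq:children} we rescale $\varphi$ and apply Lemma~\ref{lem:thin}(iii). For most $v$, this replaces the terms by their conditional expectations at a total cost of $O(L^{0.9})$. Whp every vertex has only $O(\sqrt L)$ children that violate~\eqref{eq:claim}. So, for most $v$, the sum in~\eqref{eq:children} is within $4\eps L+o(L)$ of
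\[
\sum_{u\in\Ch(v)\cap V_i}\bar\varphi_r(\tau(u)).
\]
Partition $[0,1]$ into finitely many intervals on which $\bar\varphi_r$ varies by at most $\eps$, and apply Lemma~\ref{lem:thin}(ii) to each. For most $v$, the last sum is then within $5\eps L+o(L)$ of $(\theta_0L/J)\int_0^{\tau(v)}\bar\varphi_r(t)\,\dd t$. This gives~\eqref{eq:children} with $10\eps$ in place of $\eps$, which suffices.

\smallskip
\emph{The lemma at level $r-1$ implies the claim at level $r$.} For $j\in A$ and $u\in V_j$, let $y(u):=g(X^{A\setminus\{j\}}(u))$. These vectors are bounded and $\cF_A$-measurable. For $v\notin V_A$,
\[
X^A(v)=\frac{1-p}{\theta_AL}\sum_{u\in V_A:\,uv\in T}y(u)+\frac1{\theta_AL}\sum_{u\in V_A:\,uv\notin T}(N_{uv}-p)\,y(u).
\]
The parent of $v$ contributes $O(1/L)$ to the first term. We apply~\eqref{eq:children} at level $r-1$ to the coordinates of $g$, and sum over the colours in $A$. This shows that the first term is within any fixed distance of $m_r(\tau(v))$ for most $v$.

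Given $\cF_A$, the second term is a sum of independent centred vectors of norm $O(1/L)$. Its covariance matrix is
\[
\frac{c(1-p)}{\theta_A^2\,n}\Big(\sum_{u\in V_A}y(u)y(u)^{\top}+O(L)\Big),
\]
with an error term that is uniform in $v$. By~\eqref{eq:bulk} at level $r-1$, applied to products of two coordinates of $g$, this converges in probability to $\operatorname{Cov}(Z_r)$. Neither the bound on the summands nor the bound on the covariance error depends on $v$. By the Lindeberg--Feller theorem, the bounded Lipschitz distance between the conditional law of the second term and the law of $Z_r$ therefore tends to zero in probability, uniformly in $v$. This proves~\eqref{eq:claim}.
\end{proof}

Lemma~\ref{lem:gauss} in the Appendix provides a map $g$ for which the recursion separates old from young vertices. This is where the threshold enters.

\begin{lemma}\label{lem:test}
Fix $\theta_0\in(2c,1)$, $b\in(0,1-\sqrt{2c/\theta_0})$ and $\eta\in(0,1/2)$. For a suitable constant $J$, one can compute in polynomial time, from the colours and $G[V_{[J]}]$, a set $U_0\subseteq V_{[J]}$ with the following properties. Whp $|U_0|\le\eta n$, and for most $v$,
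\[
|\Ch(v)\cap U_0|\le\eta L\quad\text{if }v>n^b,\qquad|\Ch(v)\cap U_0|\ge\theta_0bL/8\quad\text{if }v\le n^{b/4}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gauss} with $\kappa=c/\theta_0$ and error $\eta/3$ to obtain $k,g,\varphi$ and $\kappa'$. Take $J$ so large that $\kappa_r=\kappa J/(J-1-k+r)\le\kappa'$ for all $r\in[k]$. Let
\[
U_0:=\bigcup_{i\in[J]}\big\{u\in V_i:\varphi(X^{[J]\setminus\{i\}}(u))\ge1/2\big\}.
\]
There are boundedly many sets $A$ in~\eqref{eq:stat}, so $U_0$ can be computed with $O(n^2)$ arithmetic operations.

We have $(2\varphi-1)_+\le\ind_{\{\varphi\ge1/2\}}\le2\varphi$. Apply Lemma~\ref{lem:state} at level $k$ to the two outer functions, and sum over $i\in[J]$. The mean of $2\varphi(m_k(t)+Z_k)$ is at most $2\eta/3$ for $t\le1-b$, which gives both upper bounds. The mean of $(2\varphi-1)_+(m_k(t)+Z_k)$ is at least $2/3$ for $t\ge1-b/2$. If $v\le n^{b/4}$, then $[0,\tau(v)]$ contains an interval of such $t$ of length $b/4$. This gives the lower bound.
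\end{proof}

\subsection{Amplification}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Fix $\theta_0\in(2c,\theta)$ and put $w:=(\theta-\theta_0)/2$. Decreasing $b$ strengthens the statement, so we may assume that $b<1-\sqrt{2c/\theta_0}$. Set $\gamma:=\theta_0wb/100$. Choose $\eta\in(0,\min\{4^{-100},\gamma/2\}]$ so small that
\begin{equation}\label{eq:eta}
2\exp\big(-\gamma^2x^{-1/2}/2\big)\le x/8\qquad\text{for all }x\in(0,\eta].
\end{equation}
Let $J$ be given by Lemma~\ref{lem:test}. We colour the vertices of $D$ independently, in such a way that each vertex of $[n]$ lies in $V_i$ with probability $\theta_0/J$ for $i\in[J]$, in $W_j$ with probability $w2^{-j}$ for $j\in\N$, and in $W_*$ with probability $w$. These probabilities sum to $\theta$.

Let $R$ be the least integer with $\eta^{R+1}\le L^{-3}$, and define
\[
h_j:=\gamma4^{-j}L,\qquad a_j:=\frac b8(1+2^{-j}).
\]
Then $R=O(\log L)$. For $j\le R$ we have $\eta^{j+2}\ge\eta^2L^{-3}$ and $h_j\ge\gamma L^{0.97}$. Starting from the set $U_0$ of Lemma~\ref{lem:test}, we say that $v$ \emph{passes test $j$} if
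\[
e_G(v,U_j)\ge p|U_j|+3h_j.
\]
For $j<R$, let $U_{j+1}$ be the set of vertices in $W_{j+1}$ that pass test $j$. Let $U_*$ be the set of vertices in $W_*$ that pass test $R$.

Throughout, we work on the event of Lemma~\ref{lem:thin}(i). Let $E_j$ be the set of vertices $v$ that violate one of the conditions
\begin{equation}\label{eq:good}
|\Ch(v)\cap U_j|\le h_j\quad\text{if }v>n^b,\qquad|\Ch(v)\cap U_j|\ge5h_j\quad\text{if }v\le n^{a_j}.
\end{equation}
Let $\mathcal P_j$ be the event that $|U_j|\le\eta^{j+1}n$ and that $E_j$ is $\ell$-thin. By Lemma~\ref{lem:test}, we can fix a constant $\ell\ge2$ such that $\mathcal P_0$ holds whp.

\smallskip
\emph{Step 1: the error of one test.} Let $D_j:=V_{[J]}\cup W_1\cup\cdots\cup W_j$, and let $\cF_j$ be generated by $T$, the colours and $N[D_j]$. Then $U_j$, $E_j$ and $\mathcal P_j$ are $\cF_j$-measurable. For $v\notin D_j$, put
\[
\Delta_v:=\sum_{u\in U_j:\,uv\notin T}(N_{uv}-p).
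\]
Given $\cF_j$, these are independent centred binomial variables. The quantity $e_G(v,U_j)-p|U_j|-\Delta_v$ is $\cF_j$-measurable and lies within $1$ of $|\Ch(v)\cap U_j|$. In particular, the outcomes of test $j$ at different $v\notin D_j$ are conditionally independent.

On $\mathcal P_j$, the conditional variance of $\Delta_v$ is at most $\eta^{j+1}L^2/2$. Bernstein's inequality gives, for large $n$ and all $j\le R$,
\[
\P(|\Delta_v|\ge h_j\mid\cF_j)\le2\exp\Big(-\frac{\gamma^216^{-j}}{2\eta^{j+1}}\Big)+2\e^{-h_j/2}\le\frac{\eta^{j+2}}4.
\]
In the last step we used $16^{-j}\ge\eta^{j/2}$ and~\eqref{eq:eta} with $x=\eta^{j+2}$. Hence, on $\mathcal P_j$ and for $v\notin D_j\cup E_j$,
\begin{equation}\label{eq:pass}
\P(v\text{ passes test }j\mid\cF_j)\ \begin{cases}\le\eta^{j+2}/4&\text{if }v>n^b,\\ \ge1/2&\text{if }v\le n^{a_j}.\end{cases}
\end{equation}
The conditional mean of the number of vertices outside $D_j$ that pass test $j$ is thus at most $\eta^{j+2}n/4+n^b+|E_j|\le\eta^{j+2}n/2$. By Chebyshev's inequality, this number is at most $\eta^{j+2}n$ with conditional probability at least $1-n^{-1/2}$.

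\smallskip
\emph{Step 2: $\mathcal P_R$ holds whp.} Let $j<R$ and suppose that $\mathcal P_j$ holds. Step 1 gives the required bound on $|U_{j+1}|$. We apply Lemma~\ref{lem:thin}(iii) with $\cF=\cF_j$ and $Y_u=\ind_{\{u\in U_{j+1}\}}$, and Lemma~\ref{lem:thin}(ii) with $W=W_{j+1}$ and $\cI=[1-a_j,1-a_{j+1}]$. Let $v$ lie outside the two resulting exceptional sets.

If $v>n^b$, then all children of $v$ exceed $n^b$. By~\eqref{eq:pass},
\[
|\Ch(v)\cap U_{j+1}|\le\eta^{j+2}L+\ell\sqrt L+L^{0.9}\le h_{j+1}.
\]
If $v\le n^{a_{j+1}}$, then $v$ has at least $(wb/8)4^{-(j+1)}L-L^{0.9}$ children in $W_{j+1}\cap[n^{a_j}]$. At most $\ell\sqrt L$ of them lie in $E_j$. Again by~\eqref{eq:pass},
\[
|\Ch(v)\cap U_{j+1}|\ge\frac{wb}{16}4^{-(j+1)}L-3L^{0.9}\ge5h_{j+1}.
\]
So $E_{j+1}$ is contained in the union of the two exceptional sets. We conclude that $\P(\mathcal P_j\setminus\mathcal P_{j+1})=O(\e^{-\sqrt L})$, uniformly in $j<R$. As $R=O(\log L)$, the event $\mathcal P_R$ holds whp.

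\smallskip
\emph{Step 3: removing the exceptional vertices.} We show that, for a small constant $a>0$, whp
\begin{equation}\label{eq:final}
\begin{gathered}
|U_*|\le n/L^3,\qquad|\Ch(v)\cap U_*|\le aL\ \text{ for all }v>n^b,\\
|\Ch(v)\cap U_*|\ge4aL\ \text{ for all }v\le n^a.
\end{gathered}
\end{equation}
The first bound follows from Step 1 with $j=R$.

For the second, condition on $\cF_R$, assume $\mathcal P_R$, and let $v>n^b$. It has at most $\ell\sqrt L$ children in $E_R$. By~\eqref{eq:pass}, its other children lie in $U_*$ independently, each with probability at most $L^{-3}$. For any fixed $a>0$, the probability that at least $aL/2$ of them do is at most $2^{4L}L^{-3aL/2}=o(1/n)$. A union bound over $v$ applies.

For the third, let $v\le n^{b/16}$. Its number of children in $W_*\cap(n^{b/16},n^{b/8}]$ is a sum of independent indicators with mean $wbL/16+O(1)$. On $\mathcal P_R$, all but $\ell\sqrt L$ of these children lie in $U_*$ with conditional probability at least $1/2$, independently. Two Chernoff bounds give a constant $\eps=\eps(w,b)>0$ such that, for large $n$,
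\[
\P\big(\mathcal P_R\cap\{|\Ch(v)\cap U_*|<wbL/50\}\big)\le2n^{-\eps}.
\]
We fix a positive $a<\min\{\eps,wb/200\}$ and take a union bound over $v\le n^a$. This proves~\eqref{eq:final}.

\smallskip
The procedure returns
\[
S:=\{v\notin D:e_G(v,U_*)\ge3aL\}.
\]
The set $U_*$ is determined by the colours and $G[D]$, so $S$ has the stated dependence on the data. All steps take polynomial time. The noise edges between $v\notin D$ and $D$ are independent of $U_*$. If $|U_*|\le n/L^3$, then $p|U_*|\le1/L$, so $v$ has at least $aL$ noise edges to $U_*$ with probability at most $L^{-aL}=o(1/n)$. By~\eqref{eq:final}, whp every $v\notin D$ with $v>n^b$ has $e_G(v,U_*)\le2aL+1<3aL$, while every $v\notin D$ with $v\le n^a$ has $e_G(v,U_*)\ge4aL$. This proves the proposition.
\end{proof}

\appendix
\section{}\label{sec:appendix}

The first lemma gives the probability that two independent relabelled recursive trees coincide as rooted trees. We claim no novelty for the underlying count.

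\begin{lemma}\label{lem:collision}
Let $k\ge0$, and let $\nu$ be the law of the rooted tree $(\sigma(T_{k+1}),\sigma(1))$, where $\sigma$ is an independent uniform permutation of $[k+1]$. Then
\[
\sum_{t,v}\nu(t,v)^2=\frac1{2^kk!}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:hook}, $\nu(t,v)=h_t(v)/((k+1)!\,k!)$. The sum $\sum_{t,v}h_t(v)^2$ counts rooted trees on $[k+1]$ with an ordered pair of histories. Renaming the vertices according to the first history shows that it equals $(k+1)!\,b_k$, where $b_k$ counts the pairs of a recursive tree on $[k+1]$ and one of its histories.

In a recursive tree on $[k+1]$, the vertex $k+1$ is a leaf. Deleting it gives a pair counted by $b_{k-1}$. To reinsert it, we choose its parent, at some position $j\in[k]$ of the history, and then one of the $k+1-j$ places after that position. Hence $b_k=\frac{k(k+1)}2b_{k-1}$, and $b_0=1$ gives $b_k=(k+1)!\,k!/2^k$. The sum in the lemma is $(k+1)!\,b_k/((k+1)!\,k!)^2=1/(2^kk!)$.
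\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\kappa\in(0,1/2)$, $b\in(0,1-\sqrt{2\kappa})$ and $\eta>0$. There are $k\in\N$, $\kappa'>\kappa$, a bounded Lipschitz map $g:\R^k\to\R^k$ and a Lipschitz function $\varphi:\R^k\to[0,1]$ such that, for all $\kappa_1,\ldots,\kappa_k\in[\kappa,\kappa']$, the recursion~\eqref{eq:recursion} satisfies
\[
\E\varphi(m_k(\tau)+Z_k)\ \begin{cases}\le\eta&\text{if }\tau\in[0,1-b],\\ \ge1-\eta&\text{if }\tau\in[1-b/2,1].\end{cases}
\]
\end{lemma}

\begin{proof}
We first solve the recursion exactly for a polynomial map $g$ and $\kappa_1=\cdots=\kappa_k=\kappa$. Let $Z=(Z^{(1)},\ldots,Z^{(k)})$ have independent centred Gaussian coordinates with variances
\[
s_j^2:=\tfrac12\,j\,(2\kappa)^j,
\]
and let $m(t):=(t,t^2,\ldots,t^k)$. The density of $m(t)+Z$ with respect to $Z$ is
\[
\Lambda_t(x):=\exp\Big(\sum_{j=1}^k\frac{t^jx_j-t^{2j}/2}{s_j^2}\Big)=:\sum_{j\ge0}Q_j(x)\,t^j.
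\]
Here $Q_0=1$, and $Q_j$ is a polynomial in $x_1,\ldots,x_j$ for $j\le k$. We have
\[
\E\Lambda_t(m(\tau)+Z)=\E[\Lambda_t(Z)\Lambda_\tau(Z)]=\exp\Big(2\sum_{j=1}^k\frac1j\Big(\frac{t\tau}{2\kappa}\Big)^j\Big).
\]
As a power series in $z=t\tau/(2\kappa)$, the right-hand side agrees with $(1-z)^{-2}=\sum_j(j+1)z^j$ up to and including order $k$. Gaussian tails allow us to differentiate under the expectations. Comparing coefficients gives, for $0\le i,j\le k$,
\[
\E Q_j(m(\tau)+Z)=\frac{(j+1)\tau^j}{(2\kappa)^j},\qquad\E[Q_i(Z)Q_j(Z)]=\frac{j+1}{(2\kappa)^j}\ind_{\{i=j\}}.
\]

Define $g=(g_1,\ldots,g_k)$ by $g_j:=(2\kappa)^{j-1}Q_{j-1}$. Then
\[
\int_0^\tau\E g_j(m(t)+Z)\,\dd t=\tau^j,\qquad\kappa\,\E[g_i(Z)g_j(Z)]=s_j^2\ind_{\{i=j\}},
\]
so $(m,Z)$ is a fixed point of~\eqref{eq:recursion}. The function $g_j$ depends only on the first $j-1$ coordinates. By induction on $r$, the first $r$ coordinates of $m_r$ agree with those of $m$, and the first $r$ coordinates of $Z_r$ have the same joint law as those of $Z$. In particular, the last coordinate of $m_k(\tau)+Z_k$ is normal with mean $\tau^k$ and variance $s_k^2$.

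Put $\beta:=(1-b/2)^k$. Let $\varphi(x)$ be $0$ for $x_k\le\beta/2$, be $1$ for $x_k\ge3\beta/4$, and be linear in $x_k$ in between. For large $k$ we have $(1-b)^k\le\beta/4$. Then $\E\varphi(m(\tau)+Z)$ for $\tau\le1-b$, and $1-\E\varphi(m(\tau)+Z)$ for $\tau\ge1-b/2$, are both at most
\[
\P\big(|Z^{(k)}|\ge\beta/4\big)\le\frac{16s_k^2}{\beta^2}=8k\Big(\frac{2\kappa}{(1-b/2)^2}\Big)^k.
\]
Since $2\kappa<(1-b/2)^2$, we can fix $k$ so that this is at most $\eta/2$.

It remains to make $g$ bounded and to allow the $\kappa_r$ to vary. Let $g^{(M)}$ be the composition of $g$ with the projection onto $[-M,M]^k$. Each $g^{(M)}$ is bounded and Lipschitz. As $M\to\infty$ these maps converge to $g$ locally uniformly, and they have a common polynomial bound. Run~\eqref{eq:recursion} with $g^{(M)}$, and let $M\to\infty$ and $\max_r|\kappa_r-\kappa|\to0$. Write each $Z_r$ as $\operatorname{Cov}(Z_r)^{1/2}$ times a fixed standard Gaussian vector. By induction on $r$ and dominated convergence, $m_r$ converges uniformly on $[0,1]$ to its value for the polynomial map, and $\operatorname{Cov}(Z_r)$ converges as well. As $\varphi$ is Lipschitz, $\E\varphi(m_k(\tau)+Z_k)$ converges uniformly in $\tau$. The lemma thus holds with $g^{(M)}$ for a large $M$ and with $\kappa'$ close to $\kappa$.
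\end{proof}

\end{document}
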